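\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Tn}{\mathbb T^n}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}

\begin{document}
\title{The Critical Order for Nonlinear\\ Fractional-Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for quasilinear systems $\D u=\dv DW(\nabla u)+f$ with a Caputo-Dzhrbashyan derivative of order $0<\alpha<2$ and a smooth uniformly convex potential $W$. In dimensions $n=1,2$ we find all the orders for which every such system has a global classical solution for all smooth periodic data. This happens if and only if $\alpha\le 4/(n+2)$. For each larger order we construct a system of $3n$ equations with a solution that starts from rest, is driven by a smooth force, and has a gradient becoming infinite in finite time. Blow-up also occurs for all $n\ge3$ and $1<\alpha<2$. Thus a power-like singular memory kernel does not prevent singularities in nonlinear viscoelastic systems, and the order $4/3$ is an exact threshold in one dimension.
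\end{abstract}

\section{INTRODUCTION}

Quasilinear systems of the form
\begin{equation}\label{main}
\left(\D u\right)(t,x)=\dv\sigma(\nabla u(t,x))+f(t,x),\qquad \sigma=DW,
\end{equation}
where $u=(u_1,\ldots,u_N)$, $W$ is a convex function of an $N\times n$ matrix, and $\D$ is the Caputo-Dzhrbashyan derivative of order $0<\alpha<2$, connect nonlinear diffusion with nonlinear elastodynamics. For $\alpha<1$ they describe subdiffusion. For $1<\alpha<2$ they can be written as
$$
u_t=k*\dv\sigma(\nabla u)+\widetilde f,\qquad k(t)=t^{\alpha-2}/\Gamma(\alpha-1),
$$
which is a model of viscoelasticity with a singular memory kernel (see \cite{RHN}).

A general theory of systems with a fractional time derivative was begun by Kochubei \cite{K}. For $\alpha<1$ he constructed the Green matrix of a linear strongly parabolic system with H\"older continuous coefficients. The linearizations of (\ref{main}) satisfy his parabolicity condition, and their coefficients are H\"older continuous as long as $\nabla u$ is. The basic nonlinear question is therefore whether $\nabla u$ can lose its regularity.

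For $\alpha=2$ smooth solutions develop shocks. A smooth memory kernel does not prevent this for large data \cite{Da}. For $\alpha=1$ and $n\le2$ solutions stay regular, by a theorem of Ne\v cas and \v Sver\'ak \cite{NS}. For $n\ge3$ even stationary solutions may be singular \cite{SY}. Mooney's planar example of blow-up \cite{Mo} concerns parabolic systems of a different structure.

Global results for fractional orders deal mostly with scalar equations. For $\alpha<1$, Zacher \cite{Z} proved the global solvability of a quasilinear equation by means of a De Giorgi-Nash theorem, a tool not available for systems. For singular memory kernels, local and small solutions were studied in \cite{Lo,CLS}, and global weak solutions in \cite{E1,G1}. Gripenberg \cite{G2} and Engler \cite{E2} obtained global strong solutions for $1<\alpha\le3/2$. In one dimension the underlying energy estimate controls the H\"older norm of $u_x$ only for $\alpha<4/3$. For larger orders, global smoothness was proved when $\sigma'$ is sufficiently close to a constant \cite{BC}. These works leave open whether the restrictions come from the method or from the equation. We know of no earlier example of breakdown for (\ref{main}) with a smooth uniformly convex $W$, $n\le2$ and $\alpha<2$.

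In this paper we settle the question for systems in one and two dimensions. The critical order is
$$
\alpha_n=\frac4{n+2}.
$$
If $\alpha\le\alpha_n$, all solutions are global and classical. For every $\alpha>\alpha_n$ there is a system with finite-time blow-up. The second assertion is the principal result. In the first one, the case $\alpha=1$ is due to \cite{NS}, and we claim no novelty for scalar equations with $n=1$, $\alpha<4/3$. Its main new cases are the endpoint $n=1$, $\alpha=4/3$ and planar systems with $\alpha<1$.

To produce a singularity, we construct first a solution and then a potential, as \v Sver\'ak and Yan \cite{SY} did for elliptic systems. Their construction rests on quadratic null Lagrangians, which do not exist in one dimension. Instead, we superpose the eigenfunctions $e^{\lambda t}$ of the fractional derivative so that a dilation acts on the strain and on the stress by translations. The existence of a potential then reduces to a local differential identity for a radial profile. Its convexity reduces to the positivity of a family of double integrals.

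The results are stated in Section 2, and auxiliary material is gathered in Section 3. Section 4 contains the proof of global regularity. In Section 5 we reduce the construction of a singular solution to a problem for the profile, which is solved in Section 6. The blow-up theorems are deduced in Section 7.

\section{Main results}

{\it 2.1. The Cauchy problem}. We call a function $W$ on a Euclidean space {\it admissible} if it is infinitely differentiable, each of its derivatives of order $\ge2$ is bounded, and
\begin{equation}\label{adm}
\delta I\le D^2W\le\delta^{-1}I\qquad\text{for some }\delta>0.
\end{equation}
Let $\Tn=\Rn/(2\pi\mathbb Z)^n$, and let
$$
(I^\nu g)(t)=\frac1{\Gamma(\nu)}\int_0^t(t-s)^{\nu-1}g(s)\,ds.
$$
The initial data are $u(0,\cdot)=u^0$ and, if $\alpha>1$, $u_t(0,\cdot)=u^1$. For $\alpha\le1$ we put $u^1=0$. In all cases $\D u=\partial_t^2I^{2-\alpha}(u-u^0-tu^1)$.

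By a {\it classical solution} on a time interval we mean a function $u$, such that $u,\nabla u,\nabla^2u$ are continuous in $(t,x)$, and
$$
u=u^0+tu^1+I^\alpha\left(\dv\sigma(\nabla u)+f\right).
$$
Then $\D u$ is continuous, and (\ref{main}) holds pointwise.

\begin{teo}
Let $n\in\{1,2\}$, $0<\alpha\le\alpha_n$, $N\ge1$, $T>0$, and let $W$ be admissible. For all $u^0,u^1\in C^\infty(\Tn)$ and $f\in C^\infty([0,T]\times\Tn)$, the Cauchy problem for (\ref{main}) has a unique classical solution on $[0,T]$. All its spatial derivatives are H\"older continuous on $[0,T]\times\Tn$.
\end{teo}

\medskip
{\it 2.2. Singular solutions}. No order can be added to the range in Theorem 1.

\begin{teo}
Let $n\in\{1,2\}$, $\alpha_n<\alpha<2$, $N=3n$. There exist an admissible $W$, a function $f\in C^\infty([0,1]\times\Tn)$, and a matrix $X_0\ne0$ with the following property. The system (\ref{main}) with $u^0=u^1=0$ has a unique classical solution on $[0,1)$, and
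$$
\nabla u(t,0)=X_0\log(1-t),\qquad \tfrac12\le t<1.
$$
The same is true, with $N=6$, for every $n\ge3$ and $1<\alpha<2$.
\end{teo}

In particular, in the whole range $1<\alpha<2$ and in all dimensions, global regularity holds for every admissible system if and only if $n=1$ and $\alpha\le4/3$.

The force $f$, which is smooth up to and including the blow-up time, only serves to localize a solution of the homogeneous system.

\begin{teo}
Let $n\in\{1,2\}$, $\alpha_n<\alpha<2$, $N=3n$. There exist an admissible $W$ and a function $u$, infinitely differentiable on $((-\infty,0]\times\Rn)\setminus\{(0,0)\}$, such that
\begin{equation}\label{anc}
\frac1{\Gamma(2-\alpha)}\int_{-\infty}^t(t-s)^{1-\alpha}u_{ss}(s,x)\,ds=\dv\sigma(\nabla u(t,x)),\qquad t<0,
\end{equation}
and $\nabla u(t,0)=X_0\log|t|$ with $X_0\ne0$. In addition,
\begin{equation}\label{decay}
|\nabla^ju_{tt}(t,x)|\le C_j|t|^{-2+(1-j)\alpha/2},\qquad j=0,1,\ldots.
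\end{equation}
\end{teo}

The velocity $u_t(0,x)$ of this solution is homogeneous of degree $1-2/\alpha$. This degree is compatible with locally finite kinetic energy exactly when $\alpha>\alpha_n$.

We assert nothing about blow-up for $N<3n$ or for the Cauchy problem with $f=0$. The case $n\ge3$, $\alpha\le1$ is not treated either.

Throughout the paper,
$$
\beta=\alpha/2,\qquad \theta=2/\alpha,
$$
and $C,c$ stand for positive constants.

\section{Some auxiliary results}

{\it 3.1. A Liouville theorem}. Fix $0<\gamma<1/2$. On $\Pi_\tau=(-\infty,\tau]\times\Rn$ we use the metric $d=|t-t'|^\beta+|x-x'|$. Denote by $|Z|_\tau$ the supremum norm on $\Pi_\tau$ and by $[Z]_\tau$ the H\"older seminorm of order $\gamma$ in this metric. Put $\|Z\|_\tau=|Z|_\tau+[Z]_\tau$.

Let $\partial^\alpha$ be the Liouville derivative in $t$ with the lower limit $-\infty$, and let $\partial_-^\alpha$ be its formal adjoint. Each of them is the convolution with a distribution supported on a half-axis. This distribution is the sum of a compactly supported distribution of order $\le2$ and a function bounded by $C\varpi(t)$, where $\varpi(t)=(1+|t|)^{-1-\alpha}$. Hence, if $[Z]_\tau<\infty$, then $\partial^\alpha Z$ is defined by duality for $t<\tau$. The operator $\partial^\alpha$ annihilates functions independent of $t$. On functions vanishing for $t\le0$ it is inverse to $I^\alpha$.

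We call a matrix function $Z$ a {\it gradient field} if $Z(t,\cdot)$ is the gradient of a vector-function for each $t$. Below, $A$ denotes a symmetric operator on $N\times n$ matrices with $\delta I\le A\le\delta^{-1}I$.

\begin{lem}\label{Liou}
Let $A$ be constant. If $Z$ is a gradient field on $\Pi_0$, $[Z]_0<\infty$, and $\partial^\alpha Z=\nabla\dv(AZ)$, then $Z$ is constant.
\end{lem}

{\it Proof}. Each column $z$ of $Z$ satisfies $\partial^\alpha z+\mathcal A(D)z=0$. Here $\mathcal A(D)=-\dv A\nabla$ has a symmetric symbol, positive definite away from the origin.

This equation may be tested with any smooth $\Psi$ supported in a half-space $t\le t_0<0$ whose derivatives are $O(\varpi(t)(1+|x|)^{-m})$ for all $m$. This follows by truncation and dominated convergence, because $\varpi*\varpi\le C\varpi$ and $\beta\gamma<\alpha$.

Let $\psi\in C_0^\infty(-\infty,0)$, $\widehat\phi\in C_0^\infty(\Rn\setminus\{0\})$, and
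$$
\Psi(t,\cdot)=\int_0^\infty\psi(t+h)\,h^{\alpha-1}E_{\alpha,\alpha}\left(-h^\alpha\mathcal A(D)\right)\phi\,dh.
$$
Then $(\partial_-^\alpha+\mathcal A(D))\Psi=\psi\phi$. The Mittag-Leffler type function satisfies $|E_{\alpha,\alpha}(-\zeta)|\le C(1+|\zeta|)^{-2}$ in a sector around the positive half-axis (\cite{KST}, Section 1.8). Write the function of the matrix symbol as a Cauchy integral over a fixed contour in this sector. We see that $\Psi$ has the above decay.

Thus $z$ is orthogonal to all the products $\psi\phi$, so that $z(t,\cdot)$ is a polynomial. By the growth bound, $z$ does not depend on $x$, and $\partial^\alpha z=0$.

Next, the function $\Gamma(\alpha)^{-1}\int_0^\infty h^{\alpha-1}\psi^{(4)}(t+h)\,dh$ and its derivatives are $O(|t|^{\alpha-5})=O(\varpi(t))$ at $-\infty$. Testing with it, we get $z^{(4)}=0$. By the growth bound, $z$ is constant. $\qquad\blacksquare$

\bigskip
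{\it 3.2. Linear systems}. We use Simon's rescaling method \cite{Si}. Suppose that $0<[Z]_\tau<\infty$. Choose points $P=(t_0,x_0)$ and $P'\in\Pi_{t_0}$, with $t_0\le\tau$, so that
$$
|Z(P)-Z(P')|\ge m/2,\qquad\text{where}\quad m=[Z]_\tau r^\gamma,\quad r=d(P,P')>0.
$$
Note that $r^\gamma\le4|Z|_\tau/[Z]_\tau$. For any function $G$ put
$$
G^\sharp(t,x)=m^{-1}\left(G(t_0+r^\theta t,x_0+rx)-G(P)\right).
$$
Then $[G^\sharp]_0\le[G]_\tau/[Z]_\tau$. Every sequence of functions $Z^\sharp$ obtained in this way has a subsequence converging locally uniformly to a {\it nonconstant} function $V$ with $[V]_0\le1$. An equation $\partial^\alpha G=\nabla\dv H$ is preserved by the operation $\sharp$. It is also preserved under locally uniform limits with bounded seminorms.

Let $X_\tau$ be the space of matrix functions on $\Pi_\tau$ that are $2\pi$-periodic in $x$, vanish for $t\le0$, and have a finite norm $\|\cdot\|_\tau$.

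\begin{lem}\label{lin}
Let $A=A(t,x)$ be periodic in $x$, with $[A]_T<\infty$, and let $0\le\tau\le T$. For each $H\in X_\tau$ there is a unique gradient field $Z=\mathcal R_AH\in X_\tau$ satisfying
$$
\partial^\alpha Z=\nabla\dv(AZ+H).
$$
Moreover, $\|Z\|_\tau\le C\|H\|_\tau$, where $C$ depends only on $n,N,\alpha,\gamma,\delta,T$ and a bound for $[A]_T$.
\end{lem}

{\it Proof}. First we show that every such solution satisfies
\begin{equation}\label{sch}
[Z]_\tau\le C\left(|Z|_\tau+[H]_\tau\right).
\end{equation}
Otherwise there is a sequence of systems and solutions with $(|Z|_\tau+[H]_\tau)/[Z]_\tau\to0$. Along it, $r\to0$, and
$$
(AZ+H)^\sharp=A(t_0+r^\theta t,x_0+rx)Z^\sharp+A^\sharp Z(P)+H^\sharp .
$$
The last two terms tend to zero. A limit of $Z^\sharp$ is thus a nonconstant solution of a system with constant coefficients, contrary to Lemma \ref{Liou}.

We have $|Z|_\tau\le|Z|_{\tau-h}+h^{\beta\gamma}[Z]_\tau$. For a fixed small $h$, (\ref{sch}) now gives $|Z|_\tau\le2|Z|_{\tau-h}+[H]_\tau$. Iterating, we obtain the required estimate, and hence the uniqueness.

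If $A=I$ and $H$ is a trigonometric polynomial in $x$, a solution is found from finitely many scalar Volterra equations. For a general $H$ we use its Fej\'er means, the estimate, and the Arzel\`a-Ascoli theorem. The method of continuity along $I+s(A-I)$, $0\le s\le1$, completes the proof. $\qquad\blacksquare$

\bigskip
{\it 3.3. Convex functions with a prescribed gradient on an arc}. The following extension argument is of the kind used in \cite{SY}.

\begin{lem}\label{ext}
Let $V,\Sigma\in C^\infty([0,1],\mathbb R^3)$, and suppose that
\begin{equation}\label{breg}
\int_s^{s'}(\Sigma(r)-\Sigma(s))\cdot V'(r)\,dr\ge c(s'-s)^2\quad\text{for all }s,s'\in[0,1].
\end{equation}
Then $\Sigma=Dw(V)$ for some admissible function $w$ on $\mathbb R^3$.
\end{lem}

{\it Proof}. Interchanging $s,s'$ and adding, we get
$$
(\Sigma(s')-\Sigma(s))\cdot(V(s')-V(s))\ge2c(s'-s)^2.
$$
Hence $V$ is an embedding, and $\Sigma'\cdot V'\ge2c$. Extend $V$ and $\Sigma$ slightly beyond $[0,1]$. In a tubular neighborhood of the arc put
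$$
w_1(V(s)+y)=\int_0^s\Sigma\cdot V'\,dr+\Sigma(s)\cdot y+K|y|^2,\qquad y\perp V'(s).
$$
On the arc, $Dw_1=\Sigma$ and $D^2w_1(V',V')=\Sigma'\cdot V'$. So, for a large $K$, the Hessian of $w_1$ is uniformly positive near the arc.

Therefore there are $c'>0$ and a compact neighborhood $\mathcal N$ of the arc, such that
$$
w_1(X)\ge w_1(Y)+Dw_1(Y)\cdot(X-Y)+c'|X-Y|^2,\qquad X,Y\in\mathcal N.
$$
For nearby points this follows from the bound on the Hessian. For the other pairs it follows from (\ref{breg}) by continuity.

For $X\in\mathbb R^3$, let $w_2(X)$ be the maximum of the right-hand side over $Y\in\mathcal N$. Then $w_2=w_1$ on $\mathcal N$, and $w_2-c'|X|^2$ is convex and globally Lipschitz. Every mollification $w_3$ of $w_2$ is thus admissible. Take a smooth cutoff $\vartheta$, supported in the interior of $\mathcal N$ and equal to 1 near the arc. If the radius of mollification is small, then $\vartheta(w_2-w_3)$ is small in $C^2$. The function $w=w_3+\vartheta(w_2-w_3)$ has the required properties. $\qquad\blacksquare$

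\bigskip
{\it 3.4. An averaging operator}. Let $1<\alpha<2$, so that $1<\theta<2$. We identify a radial function on $\Rn$ (an even function, if $n=1$) with a function of $r=|x|$. Put
$$
(\M k)(\xi)=\int_0^\infty e^{-\lambda}k(\lambda^\beta\xi)\,d\lambda
=\theta\xi^{-\theta}\int_0^\infty e^{-(r/\xi)^\theta}k(r)r^{\theta-1}\,dr,
$$
$$
\omega_0(\xi)=(1+\xi)^{-\theta},\qquad\omega_2(\xi)=\min(\xi^2,\xi^{-\theta}).
$$
The following facts are immediate from the two representations. They will be used without further reference.

\begin{description}
\item[(i)] $\M$ preserves positivity and commutes with dilations. For $j\ge0$ it maps $r^j$ to $\Gamma(1+\beta j)\xi^j$.
\item[(ii)] If $|k|\le(1+r)^{-3}$, then $|\M k|\le C\omega_0$. If $k\ge0$ is continuous and $k\not\equiv0$, then $\M k\ge c\omega_0$ on each half-axis $[\xi_0,\infty)$, $\xi_0>0$. If also $k(0)>0$, this holds on $[0,\infty)$.
\item[(iii)] For a radial Schwartz function $k$,
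\begin{equation}\label{tay}
\M k(\xi)=k(0)+c_*\Delta k(0)\xi^2+O(\xi^4),\qquad c_*=\frac{\Gamma(1+\alpha)}{2n}.
\end{equation}
In particular, $k(0)=0$ implies $|\M k|\le C\omega_2$. If also $k\ge0$ and $\Delta k(0)>0$, then $\M k\ge c\omega_2$.
\end{description}

\section{Proof of Theorem 1}

{\it 4.1. Local solutions}. The reasoning of this subsection is valid for all $n$ and all $0<\alpha<2$. Put
$$
\bar u=u^0+tu^1+I^\alpha\left(f+\dv\sigma(\nabla u^0)\right),\qquad \bar v=\nabla\bar u,
$$
and let $\bar v=\nabla u^0$ for $t\le0$. We look for a gradient field $Y\in X_\tau$, such that
\begin{equation}\label{Y}
\partial^\alpha Y=\nabla\dv\Sigma,\qquad \Sigma=\sigma(v)-\sigma(\nabla u^0),\qquad v=\bar v+Y.
\end{equation}

A classical solution is H\"older continuous in $t$ of order $\min(\alpha,1)$. By interpolation, $Y=\nabla u-\bar v$ belongs to $X_\tau$, and it solves (\ref{Y}). Lemma \ref{lin}, applied to the difference of two solutions, gives the uniqueness.

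Conversely, let $Y\in X_\tau$ solve (\ref{Y}). Applying Lemma \ref{lin} successively to difference quotients in $x$, we find that all spatial derivatives of $Y$ belong to $X_\tau$. Then $y=I^\alpha\dv\Sigma$ satisfies $\nabla y=Y$, and $u=\bar u+y$ is a classical solution.

Any solution $Y\in X_\tau$, $0\le\tau<T$, can be continued (for $\tau=0$ we start with $Y=0$). Indeed, let $\bar Y(t)=Y(\min(t,\tau))$ and $A=D^2W(\bar v+\bar Y)$. Consider the mapping
$$
\mathcal F(Z)=\mathcal R_A\left(\sigma(\bar v+Z)-\sigma(\nabla u^0)-AZ\right).
$$
It preserves the set of gradient fields in $X_{\tau+h}$ equal to $Y$ on $\Pi_\tau$. Let $Z_1,Z_2$ lie in this set, within the distance $1+2\|\mathcal F(\bar Y)-\bar Y\|_T$ from $\bar Y$. The arguments of $\mathcal R_A$ differ by $A_1(Z_1-Z_2)$, where $\|A_1\|_{\tau+h}\le C$ and both factors vanish on $\Pi_\tau$. Hence
$$
\|\mathcal F(Z_1)-\mathcal F(Z_2)\|_{\tau+h}\le Ch^{\beta\gamma}\|Z_1-Z_2\|_{\tau+h},
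$$
and $\mathcal F$ is a contraction of this ball for a small $h$.

Let $T_*\le T$ be the supremum of the existence times. It remains to prove that $[v]_\tau$ stays bounded as $\tau\uparrow T_*$.

\medskip
{\it 4.2. Regularity in time}. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Tn)$. Write $v_h(t)=v(t)-v(t-h)$, and
$$
G(h)^2=\int_0^{T_*}\|v_h(t)\|^2\,dt.
$$

\begin{lem}\label{time}
As $h\to0$, we have $G(h)^2=o(h^{1+\alpha})$ if $\alpha<1$, $G(h)^2=O(h^2)$ if $\alpha=1$, and $G(h)^2=o(h^{3-\alpha})$ if $\alpha>1$.
\end{lem}

{\it Proof}. Let $\tau<T_*$. If $\alpha\le1$, the kernel of $I^\alpha$ is of positive type. Since $y_h=I^\alpha\dv\Sigma_h$, we get
$$
0\le\int_0^\tau\langle y_h,\dv\Sigma_h\rangle\,dt=-\int_0^\tau\langle v_h-\bar v_h,\Sigma_h\rangle\,dt.
$$
By (\ref{adm}) and the inequality $|\bar v_t|\le Ct^{\alpha-1}$,
$$
G(h)^2\le C\int_0^T\|\bar v_h\|^2dt\le Ch^{1+2\alpha}+Ch^2\int_h^Tt^{2\alpha-2}dt.
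$$
This proves the first two assertions.

For $\alpha>1$ we use the energy inequality of viscoelasticity (compare \cite{E1,E2,G2}). Now $v$, $\Sigma$ and their spatial derivatives are continuously differentiable on $[0,\tau]$, and $y_{tt}=\dv I^{\alpha-1}\Sigma_t$. Multiplication by $y_t$ gives
\begin{equation}\label{en}
\tfrac12\|y_t(\tau)\|^2+\int_0^\tau\langle I^{\alpha-1}\Sigma_t,v_t\rangle\,dt=\int_0^\tau\langle\partial_tI^{\alpha-1}\Sigma,\bar v_t\rangle\,dt.
\end{equation}

Let $z(t)=v(\min(t,\tau))$ for $t\in\mathbb R$, and let $k(t)=t^{\alpha-2}/\Gamma(\alpha-1)$. For $s'<t'$,
$$
k(t'-s')=\int_{-\infty}^{s'}ds\int_{t'}^\infty k''(t-s)\,dt.
$$
By Fubini's theorem, the integral on the left of (\ref{en}) equals
$$
\iint\limits_{s<t}k''(t-s)\int\limits_{\Tn}\left[W(z(t))-W(z(s))-\sigma(z(s))\cdot(z(t)-z(s))\right]dx\,ds\,dt.
$$
By (\ref{adm}), it is at least $cE$, where
$$
E=\iint\limits_{s<t}(t-s)^{\alpha-4}\|z(t)-z(s)\|^2\,ds\,dt<\infty.
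$$

Integrate by parts on the right of (\ref{en}) and use $|\bar v_{tt}|\le Ct^{\alpha-2}$. That side is at most $C\sup_t\|z(t)-z(0)\|$. This does not exceed $CE^{1/2}$ by the Sobolev embedding, because $(3-\alpha)/2>1/2$. Thus $E\le C$ uniformly in $\tau$, and
$$
\int_0^\infty G(s)^2s^{\alpha-4}\,ds<\infty.
$$
Averaging the inequality $G(h)\le G(s)+G(h-s)$ over $h/3<s<2h/3$, we obtain the last assertion. $\qquad\blacksquare$

\medskip
{\it 4.3. The H\"older bound}. Let $n\le2$ and $\alpha\le\alpha_n$. Suppose that $[v]_\tau\to\infty$ as $\tau\uparrow T_*$. For every $h>0$ we have $|v|_\tau\le|v|_{T_*-h}+h^{\beta\gamma}[v]_\tau$. Therefore $|v|_\tau=o([v]_\tau)$.

Apply the rescaling of Section 3.2 to $v$ along a sequence $\tau\uparrow T_*$. Then $r\to0$, and the rescaled functions $\bar v$ and $\sigma(\nabla u^0)$ tend to zero. Along a subsequence, $v^\sharp\to V$ and $\sigma(v)^\sharp\to S$. Here $V$ is a nonconstant gradient field, $[V]_0\le1$, and $\partial^\alpha V=\nabla\dv S$.

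If $m\to0$ along a subsequence, then $S=AV$ with a constant $A$, since $D^3W$ is bounded. This contradicts Lemma \ref{Liou}. So $m\ge c$. For a compact set $\mathcal K\subset\Pi_0$ and a fixed $h>0$ we then have
\begin{equation}\label{stat}
\int_{\mathcal K}|v^\sharp(t,x)-v^\sharp(t-h,x)|^2\,dt\,dx\le Cr^{-n-\theta}G(hr^\theta)^2.
\end{equation}
Note that $r^{n+\theta}=(r^\theta)^{1+n\alpha/2}$. If $\alpha<1$, then $1+n\alpha/2\le1+\alpha$. If $1<\alpha\le\alpha_n$, then $1+n\alpha/2\le3-\alpha$. In both cases the right-hand side of (\ref{stat}) tends to zero by Lemma \ref{time}.

If $\alpha=1$, the lemma gives $v_t\in L^2((0,T_*)\times\Tn)$. The left-hand side of (\ref{stat}) is then at most $Cr^{2-n}$ times the integral of $|v_t|^2$ over a shrinking cylinder. Again it tends to zero.

Thus $V=\nabla U(x)$ and $S=S(x)$ do not depend on $t$, and $\dv S$ is constant. By (\ref{adm}), their increments between any two points satisfy
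$$
(S'-S'')\cdot(V'-V'')\ge\delta|V'-V''|^2,\qquad|S'-S''|\le\delta^{-1}|V'-V''|.
$$
Let $X$ be a constant matrix and $\vartheta$ a cutoff function. Test the equation $\dv(S(x+h)-S(x))=0$ with $\vartheta^2\,(U(x+h)-U(x)-Xh)$, and let $h\to0$. We obtain
$$
\int_{|x|<R}|\nabla V|^2\,dx\le C(\delta)R^{-2}\int_{R<|x|<2R}|V-X|^2\,dx.
$$
The left-hand side, say $e(R)$, is therefore $O(R^{n-2+2\gamma})$. For $n=1$ this gives $\nabla V=0$.

For $n=2$, the Poincar\'e inequality on the annulus gives $e(R)\le\varkappa\,e(2R)$, where $\varkappa<1$ depends only on $\delta$ (this is Widman's hole-filling argument \cite{Wi}). We may assume from the start that $4^\gamma\varkappa<1$, and then again $\nabla V=0$. In both cases $V$ is constant, a contradiction. Theorem 1 is proved. $\qquad\blacksquare$

\section{Singular solutions and their profiles}

From now on, $n\in\{1,2\}$ and $\alpha_n<\alpha<2$, that is
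\begin{equation}\label{theta}
1<\theta<1+n/2.
\end{equation}

We call a radial vector-valued Schwartz function $\varphi$ on $\Rn$ a {\it profile} if the vectors
$$
a=\Delta\varphi(0),\qquad b=\varphi(0)
$$
satisfy $a\cdot b>0$. With a profile we associate the functions
\begin{equation}\label{pq}
q=\M\Delta\varphi,\quad F=\frac{b\cdot q}{a\cdot b},\quad p=\M\varphi-Fb,\quad B_\varphi(\xi,\eta)=p(\xi)\cdot q(\eta).
\end{equation}

Let $d\mu=d\xi/\xi$. For $0<r<s<\infty$ consider the triangles
$$
\Omega^+(r,s)=\{r<\xi<\eta<s\},\qquad\Omega^-(r,s)=\{r<\eta<\xi<s\}.
$$
We write $B\succ B'$ if there is $c>0$, such that
$$
\iint_\Omega B\,d\mu\,d\mu\ge c\iint_\Omega B'\,d\mu\,d\mu
$$
for all triangles $\Omega$ of both kinds.

\begin{prop}\label{real}
Suppose that a profile $\varphi$ with values in $\mathbb R^3$ satisfies
\begin{equation}\label{lag}
a\cdot\varphi=b\cdot\Delta\varphi,
\end{equation}
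\begin{equation}\label{pos}
B_\varphi\succ\omega_2(\xi)\omega_2(\eta).
\end{equation}
Then the conclusion of Theorem 3 holds.
\end{prop}

{\it Proof}. For a Schwartz function $k$ put
$$
(\mathcal Lk)(t,x)=\int_0^\infty\left[k(0)e^{-\lambda}-e^{\lambda t}k(\lambda^\beta x)\right]\frac{d\lambda}\lambda .
$$
This function is smooth on $\Pi_0\setminus\{(0,0)\}$, and $\mathcal Lk(t,0)=k(0)\log|t|$. If $k$ is radial, then $t\partial_t\mathcal Lk=\M k(\xi)$, where $\xi=|x|\,|t|^{-\beta}$. If also $k(0)=0$, then $\mathcal Lk$ depends only on $\xi$.

Put $v=\mathcal L\Delta\varphi$ and $S=\mathcal L\varphi$. For $i=1,2,3$ define the $\Rn$-valued functions
$$
U^i(t,x)=\int_0^\infty\left[\frac{a_i}nxe^{-\lambda}-e^{\lambda t}\lambda^{-\beta}(\nabla\varphi_i)(\lambda^\beta x)\right]\frac{d\lambda}\lambda,
$$
and let $u=(U^1,U^2,U^3)$. This function is smooth on $\Pi_0\setminus\{(0,0)\}$ and satisfies (\ref{decay}). Since $\nabla U^i=\mathcal L\nabla^2\varphi_i$, we have
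$$
\dv U^i=v_i,\qquad\Delta U^i=\nabla v_i,\qquad\nabla U^i(t,0)=\frac{a_i}n\log|t|\,I.
$$
The operator on the left of (\ref{anc}), which we again denote by $\partial^\alpha$, multiplies $e^{\lambda t}$ by $\lambda^{2\beta}$. Hence
\begin{equation}\label{bal}
\partial^\alpha U^i=\nabla S_i .
\end{equation}

Let us show that $S=Dw(v)$ for an admissible $w$. Put
$$
h=\frac{b\cdot v}{a\cdot b},\qquad V=v-ha,\qquad\Sigma=S-hb.
$$
By (\ref{lag}), $a\cdot\Sigma=0$ and $a\cdot p=0$. Both $V$ and $\Sigma$ have the form $\mathcal Lk$ with a radial $k$ vanishing at the origin. So they are functions of $\xi\in[0,\infty]$, and
$$
\xi V'(\xi)=-\theta(q-Fa),\qquad\xi\Sigma'(\xi)=-\theta p,\qquad \xi\Sigma'(\xi)\cdot\eta V'(\eta)=\theta^2B_\varphi(\xi,\eta).
$$

Restricting $V,\Sigma$ to $t=-1$, we see that they are smooth functions of $\xi^2$ near $\xi=0$. Restricting them to $|x|=1$, we see that they are smooth functions of $\xi^{-\theta}=|t|$ near $\xi=\infty$. Choose an increasing smooth coordinate $s\in[0,1]$, equal to $\xi^2$ near $0$ and to $1-\xi^{-\theta}$ near $\infty$. Then $ds$ is comparable to $\omega_2\,d\mu$.

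In this coordinate, (\ref{pos}) gives (\ref{breg}): the triangles $\Omega^+$ correspond to $s<s'$, and the triangles $\Omega^-$ to $s>s'$. By Lemma \ref{ext}, $\Sigma=Dw_0(V)$ with an admissible $w_0$. The function
$$
w(y)=\frac{(b\cdot y)^2}{2\,a\cdot b}+w_0\left(y-\frac{b\cdot y}{a\cdot b}\,a\right),\qquad y\in\mathbb R^3,
$$
is admissible too, and
$$
Dw(v)=hb+\Sigma-\frac{a\cdot\Sigma}{a\cdot b}\,b=S.
$$

Finally, let $D^2w\ge c_0I$, $c_0>0$. For a triple $X=(X^1,X^2,X^3)$ of $n\times n$ matrices put
$$
W(X)=w(\tr X^1,\tr X^2,\tr X^3)+\frac{c_0}2\sum_{i=1}^3\left(|X^i|^2-(\tr X^i)^2\right).
$$
Then $W-\frac{c_0}2|X|^2$ is convex, and $W$ is admissible. The $i$-th block of $\dv DW(\nabla u)$ equals $\nabla S_i+c_0(\Delta U^i-\nabla v_i)=\nabla S_i$. Thus (\ref{bal}) is the system (\ref{anc}). $\qquad\blacksquare$

\section{Construction of the profile}

We first find a profile with a positivity property, disregarding (\ref{lag}). Then we change it near the origin and add a third component.

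\begin{prop}\label{base}
There is a profile $\psi$ with values in $\mathbb R^2$, such that $a=\Delta\psi(0)$ and $b=\psi(0)$ are linearly independent, $b\cdot\Delta^2\psi(0)<0$, and
$$
B_\psi\succ\omega_2(\xi)\omega_0(\eta).
$$
\end{prop}

Fix smooth radial nonincreasing functions $\zeta,\rho\ge0$. The function $\zeta$ equals 1 for $|x|\le1$ and 0 for $|x|\ge2$. The function $\rho$ vanishes for $|x|\ge1$, $\rho(0)=1$, and $\Delta\rho(0)<0$. If $n=1$, we also require $\int\rho\,dx=1$. The function $R=\M\rho$ is comparable to $\omega_0$, and $1-R(\xi)$ is comparable to $\min(\xi^2,1)$.

For a smooth radial $k$, denote by $\Delta^{-1}k$ the smooth radial solution of $\Delta y=k$ with $y(0)=0$. It is nonnegative if $k\ge0$.

\medskip
{\it 6.1. Proof of Proposition \ref{base} for $n=2$}. Put
$$
\psi_1(x)=\zeta(x)\left(1+(\Delta^{-1}\rho)(x/\eps)\right),\qquad\psi_2(x)=\kappa|x|^2\zeta(x).
$$
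Then $b=(1,0)$, $a=(\eps^{-2},4\kappa)$, and $b\cdot\Delta^2\psi(0)=\eps^{-4}\Delta\rho(0)<0$.

The difference $\Delta\psi_1-\eps^{-2}\rho(x/\eps)$ is $O(|\log\eps|)$ and is supported in $1\le|x|\le2$. Hence
$$
F=\eps^2q_1=R(\xi/\eps)+O(\eps^2|\log\eps|\,\omega_2).
$$
We have $R(\xi/\eps)\ge c\eps^\theta\omega_0(\xi)$, and $\theta<2$. So $q_1\ge c\omega_0$ for small $\eps$. Next, $\psi_1-\rho(\cdot/\eps)\ge\zeta-\rho$, whence
$$
p_1\ge\M(\zeta-\rho)-C\eps^2|\log\eps|\,\omega_2\ge c\omega_2
$$
for small $\eps$. Fix such an $\eps$. Since $|p_2(\xi)q_2(\eta)|\le C\kappa^2\omega_2(\xi)\omega_0(\eta)$, it suffices to take $\kappa>0$ small. $\qquad\blacksquare$

\medskip
{\it 6.2. Proof of Proposition \ref{base} for $n=1$}. We begin with a function on the half-axis. This is the only place where the inequality $\alpha>4/3$ is used.

\begin{lem}\label{half}
There is a function $g\in C^\infty([0,\infty),\mathbb R^2)$, decaying exponentially with all its derivatives, with the following properties. The vectors $g(0)$ and $g'(0)$ are linearly independent, and $g(0)\cdot g'(0)>0$. The functions $P=\M g$, $Q=\M g''$ satisfy
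\begin{equation}\label{F1}
P(\xi)\cdot\int_\xi^sQ\,d\mu\ge c\,\omega_0(\xi)\int_\xi^s\omega_0\,d\mu,\qquad 0<\xi<s,
\end{equation}
\begin{equation}\label{F2}
P(\xi)\cdot Q(\eta)\ge c\,\omega_0(\xi)\omega_0(\eta),\qquad0<\eta\le\xi .
\end{equation}
\end{lem}

{\it Proof}. Take
$$
g_1=\kappa_1(1+2x+2x^2)e^{-x},\qquad g_2=\kappa_2x^2e^{-x}+\ell^{2-\theta}e^{-x/\ell},\qquad0<\ell\le1.
$$
Then $g_1(0)=g_1'(0)=g_1''(0)=\kappa_1$. The function $P_1$ is comparable to $\kappa_1\omega_0$, and $|Q_1|\le C\kappa_1\omega_0$. Also $Q_1\ge\kappa_1/2$ on some interval $[0,\xi_0]$. The measure $\mu$ is infinite near zero, while $\omega_0$ is $\mu$-integrable at infinity. So there is $\xi_1<\xi_0$, such that
\begin{equation}\label{Q1}
\int_\xi^sQ_1\,d\mu\ge\frac{\kappa_1}4\int_\xi^s\omega_0\,d\mu\qquad\text{for }\xi\le\xi_1,\ s>\xi .
\end{equation}
The numbers $\xi_0,\xi_1$ do not depend on $\kappa_1,\kappa_2,\ell$.

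For the second component,
$$
Q_2(\xi)\ge c(\ell+\xi)^{-\theta}-C\kappa_2\omega_0(\xi).
$$
Fix $\kappa_2>0$ so small that $Q_2\ge c\omega_0$ uniformly in $\ell$. We have $P_2\ge0$, and $P_2\ge c\omega_0$ on $[\xi_1,\infty)$, also uniformly in $\ell$.

Now fix $\kappa_1>0$ so small that $|P_1(\xi)Q_1(\eta)|\le\frac12P_2(\xi)Q_2(\eta)$ for $\xi\ge\xi_1$ and all $\eta,\ell$. The inequality in (\ref{F2}) then holds for all $\eta$, if $\xi\ge\xi_1$. It also holds for all $\xi$, if $\eta\le\xi_0$, because $P\cdot Q\ge P_1Q_1$. This proves (\ref{F2}), as well as (\ref{F1}) for $\xi\ge\xi_1$. For $\xi\le\xi_1$, (\ref{F1}) follows from (\ref{Q1}).

Finally, $g(0)=(\kappa_1,\ell^{2-\theta})$ and $g'(0)=(\kappa_1,-\ell^{1-\theta})$. These vectors are independent, and
$$
g(0)\cdot g'(0)=\kappa_1^2-\ell^{3-2\theta}.
$$
By (\ref{theta}), $\theta<3/2$, so this is positive for small $\ell$. $\qquad\blacksquare$

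\medskip
Fix $g$, and put $J=g'(0)$. We smooth the corner of the even extension of $g$. With $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$, let
$$
\psi=\rho_\eps*g(|\cdot|),\qquad\text{so that}\qquad\psi''=\rho_\eps*g''(|\cdot|)+2\rho_\eps J.
$$
Then $b=g(0)+O(\eps)$ and $a=2J/\eps+O(1)$. For small $\eps$ these vectors are independent, and $a\cdot b$ is positive of order $1/\eps$.

Let $P_\eps=\M\psi$ and $Q_\eps=\M(\rho_\eps*g''(|\cdot|))$. Then
\begin{equation}\label{qq}
q=Q_\eps+2\eps^{-1}R(\xi/\eps)J.
\end{equation}
The functions $g(|x|)$, $g''(|x|)$ are even and Lipschitz, with exponentially decaying derivatives. Therefore
$$
|P_\eps-P|+|Q_\eps-Q|\le C\eps\omega_0,
$$
$$
|P_\eps-b|+|Q_\eps-Q_\eps(0)|\le C\min(\xi^2/\eps,\xi,1).
$$
It follows that
$$
|F|\le C\left(\omega_0(\xi/\eps)+\eps\omega_0(\xi)\right),\qquad
m(\xi):=1-F(\xi)=(1+O(\eps))\left(1-R(\xi/\eps)\right).
$$
So $m$ is comparable to $\min(\xi^2/\eps^2,1)$. By (\ref{tay}), this implies $b\cdot\psi^{(4)}(0)<0$.

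Consider separately the ranges $\xi\le\eps$, $\eps\le\xi\le1$ and $\xi\ge1$. Since $\theta>1$, we find that $|F|\,|P_\eps-b|\le C\eps m\omega_0$. Hence
\begin{equation}\label{pp}
p=mP_\eps+F(P_\eps-b)=m\left(P+O(\eps\omega_0)\right).
\end{equation}

We claim that for small $\eps$ and all $0<\xi<s$,
\begin{equation}\label{fw}
\begin{split}
p(\xi)\cdot\int_\xi^sq\,d\mu&\ge c\,m(\xi)\omega_0(\xi)\int_\xi^s\omega_0\,d\mu,\\
q(\xi)\cdot\int_\xi^sp\,d\mu&\ge c\,\omega_0(\xi)\int_\xi^sm\omega_0\,d\mu.
\end{split}
\end{equation}
By (\ref{F1}), (\ref{F2}) and (\ref{pp}), these inequalities hold if $q$ is replaced by any function $Q+o(1)\omega_0$, with $o(1)\to0$ uniformly as $\eps\to0$. It remains to control the last term in (\ref{qq}).

Let $2j=g(0)\cdot J>0$. Choose $0<\xi_3<\xi_2$, independent of $\eps$, so that
$$
P\cdot J\ge j\ \text{ on }[0,\xi_2],\qquad j\log\frac{\xi_2}{\xi_3}>\int_{\xi_2}^\infty|P\cdot J|\,d\mu .
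$$
On $[\xi_3,\infty)$ we have $q=Q+O(\eps^{\theta-1}\omega_0)$, which proves (\ref{fw}) for $\xi\ge\xi_3$.

Let $\xi<\xi_3$. By (\ref{pp}), $p\cdot J\ge0$ on $[0,\xi_2]$. Also $m\to1$ uniformly on $[\xi_3,\infty)$, so the choice of $\xi_3$ gives $\int_\xi^sp\cdot J\,d\mu\ge0$ for all $s>\xi$. Thus the last term in (\ref{qq}) makes nonnegative contributions to both inequalities (\ref{fw}), and the claim is proved.

Fix $\eps$. Then $m\omega_0\ge c\omega_2$. Integrating (\ref{fw}) in $d\mu(\xi)$ over $(r,s)$, we get the required bounds for $\Omega^+(r,s)$ and $\Omega^-(r,s)$. $\qquad\blacksquare$

\medskip
{\it 6.3. The third component}. We now treat both dimensions together.

\begin{prop}\label{full}
There is a profile with values in $\mathbb R^3$ satisfying (\ref{lag}) and (\ref{pos}).
\end{prop}

{\it Proof}. Take $\psi$ from Proposition \ref{base}, and denote its vectors by $a',b'$. Choose $e\in\mathbb R^2$ with $e\cdot b'=0$ and $e\cdot a'=1$. We identify $\mathbb R^2$ with the orthogonal complement of $e_0=(1,0,0)$ in $\mathbb R^3$. Put
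$$
\phi=b'\cdot\Delta\psi-a'\cdot\psi .
$$
Then $\phi(0)=0$ and $\Delta\phi(0)=b'\cdot\Delta^2\psi(0)-|a'|^2<0$. We will choose large numbers $K,M,L,L'$ and a small number $\eps$, in this order.

\smallskip
{\it The profile}. Let $\Lambda=(K+\Delta\phi(0))^{1/2}$ and $\varphi_*=(\phi/\Lambda,\psi)$. Then
$$
B_{\varphi_*}=B_\psi+\Lambda^{-2}\M\phi(\xi)\,\M\Delta\phi(\eta)=B_\psi+O\left(\Lambda^{-2}\omega_2(\xi)\omega_0(\eta)\right).
$$
Fix $K$ so large that
\begin{equation}\label{star}
B_{\varphi_*}\succ\omega_2(\xi)\omega_0(\eta).
\end{equation}

Let $k=|x|^2\rho/(2n)$, so that $k\ge0$, $k(0)=0$, $\Delta k(0)=1$. Put
$$
\chi=\Delta^{-1}k\ge0,\qquad\Psi=\Delta^{-1}(Kk+M\chi).
$$
Both functions are $O(|x|^4)$ at the origin. For $|x|\ge1$ we have $|\nabla^j\chi|\le C_j|x|^{1-j}$ and $|\nabla^j\Psi|\le C_j|x|^{3-j}$. Define
$$
\psi_\eps=\psi+\zeta(x)\left[M\eps^2\chi(x/\eps)\,e+\eps^4\Psi(x/\eps)\frac{b'}{|b'|^2}\right],
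$$
$$
\phi_\eps=b'\cdot\Delta\psi_\eps-a'\cdot\psi_\eps,\qquad\varphi=(\phi_\eps/\Lambda,\psi_\eps).
$$
In $\phi_\eps$ the two terms $M\eps^2\zeta\chi(x/\eps)$ cancel. Therefore
\begin{equation}\label{dec}
\varphi=\varphi_*+\frac K\Lambda\eps^2k(x/\eps)\,e_0+M\eps^2\zeta(x)\chi(x/\eps)\,e+H_\eps .
\end{equation}
The remainder $H_\eps$ consists of multiples of $\eps^4\zeta\Psi(x/\eps)$ and of terms supported in $1\le|x|\le2$ that are $O(\eps)$ with all derivatives. It is orthogonal to $e$, vanishes for $|x|\ge2$, and satisfies
\begin{equation}\label{rem}
|H_\eps|\le C\min(|x|^4,\eps|x|),\qquad|\Delta H_\eps|\le C\min(|x|^2,\eps|x|).
\end{equation}

We have $b=\varphi(0)=(0,b')$ and $a=\Delta\varphi(0)=(\Lambda,a')$. Hence
$$
a\cdot\varphi=\phi_\eps+a'\cdot\psi_\eps=b\cdot\Delta\varphi,
$$
which is (\ref{lag}). In particular $a\cdot p=0$, so that $B_\varphi=p(\xi)\cdot(q(\eta)-a)$.

Let $p_*,q_*$ correspond to $\varphi_*$ by (\ref{pq}). The profiles $\varphi$ and $\varphi_*$ have the same $b$ and the same $a\cdot b$, and $e_0,e$ are orthogonal to $b$. So (\ref{dec}) and (\ref{rem}) give
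\begin{equation}\label{cmp}
\begin{gathered}
|p-p_*|\le C\min(\xi^2,\eps\xi,\eps\xi^{-\theta}),\\
|q-q_*|\le C\left(\omega_0(\eta/\eps)+\eps\omega_0(\eta)\right),\qquad|q-a|\le C\eta^2/\eps^2 .
\end{gathered}
\end{equation}
The constants depend on $K,M$, but not on $\eps$. In particular,
\begin{equation}\label{up}
|B_\varphi(\xi,\eta)|\le C\omega_2(\xi)\min\left(\eta^2/\eps^2,\omega_0(\eta)\right).
\end{equation}
We verify (\ref{pos}) for three classes of triangles.

\smallskip
{\it Inner triangles}. Write $\xi=\eps y$, $\eta=\eps z$, and put
$$
P_0(y)=c_*\Delta\phi(0)y^2+K\M k(y),\qquad Q_0(z)=\M\Delta k(z)-1.
$$
By (\ref{tay}), (\ref{dec}), (\ref{rem}) and the inequality $\chi\ge0$,
$$
q(\eta)-a=\frac K\Lambda Q_0(z)e_0+M\,\M k(z)\,e+O(\eta^2),
$$
$$
e_0\cdot p(\xi)=\frac{\eps^2}\Lambda P_0(y)+O(\xi^4),\qquad e\cdot p(\xi)\ge c_*\xi^2-C\xi^4 .
$$
Thus, for any fixed $L'$ and all $y,z\le L'$,
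\begin{equation}\label{inn}
\eps^{-2}B_\varphi(\eps y,\eps z)\ge B_0(y,z)-C(L')\eps^2y^2z^2,
\end{equation}
where
$$
B_0(y,z)=K\Lambda^{-2}P_0(y)Q_0(z)+Mc_*y^2\,\M k(z).
$$

The functions $P_0,Q_0$ do not depend on $M$. They satisfy $|P_0|\le Cy^2$ and $|Q_0|\le C\min(z^2,1)$. Since $\Delta\phi(0)<0$, there is $L_0$, such that $P_0(y)\le-cy^2$ and $Q_0(z)\le-\frac12$ for $y,z\ge L_0$. Hence there is $L_1>L_0$, such that
$$
\int_r^zP_0\,d\mu\le-\frac c2\int_r^zy^2\,d\mu(y)\qquad\text{for }z\ge L_1,\ 0<r<z.
$$

We have $\M k\ge c\omega_2$. So we can fix $M$ such that $B_0\ge y^2z^2$ for $z\le L_1$ and all $y$. For $z\ge L_1$ we drop the second, nonnegative term of $B_0$. On $\Omega^-$ we have $y>z\ge L_1$, and so $B_0\ge cy^2$. On $\Omega^+$ we integrate first in $y$ and use the choice of $L_1$. As a result,
$$
B_0\succ y^2\min(z^2,1).
$$
By (\ref{inn}), for any fixed $L'$ and small $\eps$, the inequality required in (\ref{pos}) holds on all triangles with $s\le L'\eps$.

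\smallskip
{\it Outer triangles}. For $\xi,\eta\ge L\eps$, (\ref{cmp}) gives
$$
|B_\varphi-B_{\varphi_*}|\le C(L^{-1}+\eps)\,\omega_2(\xi)\omega_0(\eta).
$$
By (\ref{star}), we can fix $L>1$ so that for all small $\eps$,
\begin{equation}\label{out}
\iint_{\Omega^\pm(r,s)}B_\varphi\,d\mu\,d\mu\ge c\iint_{\Omega^\pm(r,s)}\omega_2(\xi)\omega_0(\eta)\,d\mu\,d\mu,\qquad r\ge L\eps .
\end{equation}
Here $c$ does not depend on $\eps$. Since $\omega_0\ge c\omega_2$, this settles the case $r\ge L\eps$.

\smallskip
{\it The remaining triangles}. Let $r<L\eps$ and $s>L'\eps$, where $L'\ge4L$ and $\eps\le1/L'$. Put $s_1=\min(s,1)$ and $\ell=s_1/\eps\ge L'$. We apply (\ref{out}) to the subtriangle $\Omega^\pm(L\eps,s)$, and (\ref{up}) to its complement. In $\Omega^+$ this complement lies in $\{\xi\le L\eps\}$. In $\Omega^-$ it lies in $\{\eta\le L\eps\}$. We obtain
$$
\iint_{\Omega^+(r,s)}B_\varphi\,d\mu\,d\mu\ge s_1^2\left(c-CL^2\,\frac{1+\log\ell}{\ell^2}\right),
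$$
$$
\iint_{\Omega^-(r,s)}B_\varphi\,d\mu\,d\mu\ge s_1^2\left(c\log\frac\ell{2L}-C(1+\log L)\right).
$$
The constants do not depend on $L'$ or $\eps$. Fix $L'$ so large that both expressions are at least $cs_1^2/2$ for all $\ell\ge L'$. This suffices, since the integral of $\omega_2(\xi)\omega_2(\eta)$ over either triangle is at most $Cs_1^2$.

Finally, fix $\eps$ small enough for all three cases. Then (\ref{pos}) holds. $\qquad\blacksquare$

\section{Proofs of Theorems 2 and 3}

Theorem 3 follows from Propositions \ref{real} and \ref{full}.

To prove Theorem 2 for $n\le2$, let $U$ be the solution from Theorem 3, translated so that its singular point is $(1,0)$. Take a smooth function $\vartheta(t)$, equal to 0 for $t\le1/4$ and to 1 for $t\ge1/2$. Extend
$$
u(t,x)=\vartheta(t)\zeta(x)U(t,x)
$$
periodically in $x$, and put $f=\D u-\dv\sigma(\nabla u)$. Then $u$ is a classical solution on $[0,1)$ with zero initial data, and $\nabla u(t,0)=X_0\log(1-t)$ for $t\ge1/2$. It is unique by Section 4.1.

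The function $f$ is smooth for $0\le t<1$. For $t>3/4$, the equation (\ref{anc}) gives
\begin{multline*}
f=\left[\zeta\dv\sigma(\nabla U)-\dv\sigma(\nabla(\zeta U))\right]\\
-\frac{\zeta(x)}{\Gamma(2-\alpha)}\int_{-\infty}^{1/2}(t-s)^{1-\alpha}\partial_s^2\left[(1-\vartheta(s))U(s,x)\right]ds.
\end{multline*}
The expression in the first brackets vanishes for $|x|<1$. Elsewhere it is smooth up to $t=1$. The integral is smooth up to $t=1$ by (\ref{decay}). Hence $f\in C^\infty([0,1]\times\Tn)$.

For $n\ge3$ and $1<\alpha<2$, take the two-dimensional example and regard $u$ and $f$ as independent of $x_3,\ldots,x_n$. Add to $W$ the sum of the squares of the entries in the new columns. The resulting potential is admissible, and the system is still satisfied. $\qquad\blacksquare$

\end{document}
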